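\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist{nosep}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Large Time Behaviour and the Second Eigenvalue Problem for Finite State Particle Systems on Sparse Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
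We study finite state particle systems in which the jump rates of a particle depend on the empirical measure of its neighbours in a regular graph of fixed degree. We assume that the rates are smooth and positive, and that the chain recurrent set of the mean-field equation consists of finitely many hyperbolic equilibria and periodic orbits. We assume neither reversibility nor monotonicity. Our first main result is that, along any locally convergent sequence of sufficiently good expanders, the mixing time of the $N$-particle system is $\exp\{N\Lambda_\cG+o(N)\}$. The constant $\Lambda_\cG$ depends only on the local limit $\cG$ and is given by a Freidlin--Wentzell formula. We then show that the spectral gap is $\exp\{-N\Lambda_\cG+o(N)\}$, and that $\Lambda_\cG$ tends to the mean-field constant as the expansion improves. The results apply to random regular graphs of every sufficiently large fixed degree. The main tool is an operator norm bound on the discrete Hessian of a Hamilton--Jacobi equation, which shows that the cheapest way to produce a rare event is a local one.
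\end{abstract}

\section{Introduction}

This paper concerns the time that a metastable particle system needs to reach equilibrium when each particle sees only a bounded number of the others. For mean-field interaction, Yasodharan and Sundaresan~\cite{YS} identified the exponential rate $\Lambda$ of this time, and showed that it also governs the second eigenvalue when the system is reversible. The networks that motivate such models, from wireless access to the spread of opinions, are usually sparse. On a sparse graph the empirical measure is not a Markov process, and the problem does not reduce to a finite dimensional one. Long time behaviour, invariant measures and large deviations in this regime are among the open directions listed by Ramanan~\cite{Ram}. We determine the exponential asymptotics of the mixing time, the second eigenvalue and the weights of the phases for a general class of systems on expanders of bounded degree.

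\subsection{The setting}

Let $\cZ$ be a finite set with at least two elements, and let $M_1(\cZ)\subset\R^\cZ$ be the simplex of probability vectors. The allowed transitions of a particle form a directed graph $(\cZ,\cE)$ without loops, and each $(z,z')\in\cE$ carries a rate function $\lambda_{z,z'}$. We assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item The graph $(\cZ,\cE)$ is irreducible.
\item Each $\lambda_{z,z'}:M_1(\cZ)\to(0,\infty)$ is of class $C^3$.
\end{enumerate}
Write $\lambda(\xi)$ for the corresponding rate matrix. Measures are row vectors.

Let $G$ be a simple $D$-regular graph on $\{1,\dots,N\}$, and let $A$ be its adjacency matrix divided by $D$. For a configuration $x\in\cZ^N$ and an $N\times N$ matrix $B$, put
\[
(Bx)_i=\sum_jB_{ij}\delta_{x_j},\qquad m(x)=\frac1N\sum_i\delta_{x_i}.
\]
The particle system $(X_t)$ is the Markov process in which the particle at vertex $i$ jumps according to the rate matrix $\lambda((Ax)_i)$. We denote its semigroup by $P_t$, its law from $x$ by $P_x$, and its invariant measure by $\wp_G$. Set
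\[
\tmix(G)=\inf\{t:\max_x\|P_t(x,\cdot)-\wp_G\|_{\mathrm{TV}}\le1/4\}.
\]
Let $\lambda_2^G$ be the least value of $-\Re\omega$ over the non-zero eigenvalues $\omega$ of the generator. We measure expansion by
\[
\kappa(G)=\|A-\Pi\|,
\]
where all entries of $\Pi$ equal $1/N$ and $\|\cdot\|$ is the Euclidean operator norm. A sequence of $D$-regular graphs \emph{converges locally} if $N\to\infty$ and, for each radius, the law of the ball around a uniform vertex converges~\cite{BeSc}. The same definition applies to graphs whose vertices are labelled by a configuration.

Our last assumption concerns only the McKean--Vlasov equation
\begin{equation}\label{MV}
\dot\xi=\Phi(\xi):=\xi\lambda(\xi).
\end{equation}
An \emph{$\eta$-chain} is a finite sequence of points in which each point is within $\eta$ of the image of its predecessor under the flow for some time in $[1,2]$. A point is \emph{chain recurrent} if it lies on a closed $\eta$-chain for every $\eta>0$.
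\begin{enumerate}[label=(B)]
\item The chain recurrent set of \eqref{MV} is a finite union of hyperbolic equilibria and hyperbolic periodic orbits $K_e$, $e\in\bar L$.
\end{enumerate}
By (A1) and (A2) these orbits lie in the interior of the simplex. Let $L\subset\bar L$ index the stable ones. For a small fixed $\rho>0$, let $U_a$ be the set of configurations $x$ with $m(x)$ within distance $\rho$ of $K_a$. We call $U_a$, $a\in L$, the \emph{wells}.

\subsection{Main results}

For $\emptyset\ne W\subset L$, a \emph{$W$-graph} has one arrow $a\to b$ leaving each $a\in L\setminus W$ and has no cycles. Given costs $V=(V_{ab})_{a\ne b}$, let $V(W)$ be the least total cost of a $W$-graph. Define
\begin{equation}\label{FW}
\Lambda(V)=\min_aV(\{a\})-\min_{a\ne b}V(\{a,b\}),\qquad s_a(V)=V(\{a\})-\min_bV(\{b\}),
\end{equation}
with $\Lambda(V)=0$ when $|L|=1$. Assumptions (A1), (A2) and (B) are in force in the results below.

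\subsubsection{Convergence to the invariant measure}

\begin{theorem}\label{T1}
There is $\kappa_0>0$, depending only on the rates, with the following property. Let $(G_n)$ be $D$-regular graphs with $\kappa(G_n)\le\kappa_0$ that converge locally to $\cG$. Then there are costs $V^\cG_{ab}\in(0,\infty)$, depending only on the rates and on $\cG$, such that
\[
\lim_{n\to\infty}\frac1N\log\tmix(G_n)=\Lambda_\cG:=\Lambda(V^\cG),\qquad
\lim_{n\to\infty}\frac1N\log\wp_{G_n}(U_a)=-s_a(V^\cG)\quad(a\in L).
\]
Moreover, $\Lambda_\cG>0$ if and only if $|L|\ge2$.
\end{theorem}

The costs are defined in \eqref{Vdef}. The degree stays fixed in Theorem~\ref{T1}, and the mixing time is that of the whole configuration. It follows that, for $\delta>0$, the distance to equilibrium at time $\exp\{N(\Lambda_\cG+\delta)\}$ is at most $\exp\{-e^{N\delta/2}\}$ for large $n$. This is the analogue of~\cite[Theorem~1.1]{YS}. Some hypothesis beyond local convergence is needed: two disjoint copies of $G_n$ have the same local limit and half the exponent.

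Formula \eqref{FW} goes back to Freidlin and Wentzell~\cite{FW}; see also Hwang and Sheu~\cite{HS}. Earlier work on metastability on random regular graphs treats particular reversible or monotone models. For the Ising model, Can, van der Hofstad and Kumagai~\cite{CHK} found the exponent for the annealed measure and proved exponential lower bounds for a fixed graph. Rapid mixing within a phase is proved in~\cite{GSS,PS}. For the contact process, Mourrat and Valesin~\cite{MV} showed that the extinction time is exponentially large, and Schapira and Valesin~\cite{SV} proved that it has an exponential rate on several other random graphs. The closest locality result is that of Montanari and Ren~\cite{MR}, for the equilibrium free energy of Ising models under a spectral condition. We know of no earlier proof that the exponent exists for a general class of non-reversible systems on expanders of fixed degree.

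\subsubsection{Asymptotics of the second largest eigenvalue}

\begin{theorem}\label{T2}
Under the conditions of Theorem~\ref{T1},
\[
\lim_{n\to\infty}\frac1N\log\lambda_2^{G_n}=-\Lambda_\cG .
\]
For each sufficiently small $\eps>0$ and all large $n$, exactly $|L|$ eigenvalues of the generator, counted with algebraic multiplicity, have real part greater than $-e^{-\eps N}$.
\end{theorem}

The corresponding limit in~\cite[Theorem~1.3]{YS} is obtained from a spectral expansion and requires reversibility. For chains on a fixed finite set it is due to Wentzell~\cite{Wen}. Here the generator is in general not normal, and it acts on a space of dimension $|\cZ|^N$.

\subsubsection{Convergence to the mean-field constant}

Let $S_{[0,T]}(\cdot|\xi)$ be the rate function of the mean-field system started near $\xi$; see~\cite{Leo,BoSu} and~\cite[Theorem~2.1]{YS}. Let $V^\infty_{ab}$ be the infimum of this action over all paths from $K_a$ to $K_b$, of any duration. We check in Section~\ref{sec:mf} that $\Lambda(V^\infty)$ is the constant $\Lambda$ of~\cite{YS}.

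\begin{theorem}\label{T3}
If $(G_n)$ are regular graphs with $\kappa(G_n)\to0$, then the conclusions of Theorems~\ref{T1} and~\ref{T2} hold with $V^\infty$ in place of $V^\cG$. Furthermore, $\Lambda_\cG\to\Lambda$ uniformly over the sequences of Theorem~\ref{T1} as $\sup_n\kappa(G_n)\to0$.
\end{theorem}

Over bounded time intervals, it is known that a small spectral parameter makes the mean-field equation accurate~\cite{SK,Kel}. Large deviations over such intervals are known for diffusions on random graphs of diverging degree~\cite{OR} and, after averaging over the graph, of bounded mean degree~\cite{BOPR}.

A uniformly random $D$-regular graph converges locally in probability to the $D$-regular tree. By Friedman's theorem~\cite{Fri}, it satisfies $\kappa\le2/\sqrt D$ with probability tending to one. This gives the following consequence.

\begin{corollary}
For every sufficiently large $D$ there is a constant $\Lambda_D$ such that, on the random $D$-regular graph, both $N^{-1}\log\tmix$ and $-N^{-1}\log\lambda_2^G$ converge to $\Lambda_D$ in probability. Every sequence of non-bipartite $D$-regular Ramanujan graphs with diverging girth has the same exponent, and $\Lambda_D\to\Lambda$ as $D\to\infty$.
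\end{corollary}

We do not treat small degrees. Our assumptions (A2) and (B) are stronger than their counterparts in~\cite{YS}, because we need the recurrent set to be stable under perturbation.

\subsection{Key ingredients for the proofs}

We first freeze the empirical measure along a prescribed path. The remaining interaction $A-\Pi$ has small operator norm. Its absolute row sums are close to $2$, however, so Dobrushin's condition is not available. We establish three properties.
\begin{itemize}
\item \emph{Large deviations over finite time durations are local.} The value function of the frozen system has a discrete Hessian of small operator norm, uniformly in the time horizon. Policy iteration therefore converges to the optimal control, and its iterates are local.
\item \emph{There are no hidden traps.} The frozen system forgets its initial condition exponentially fast. The mean empirical measure then solves a small perturbation of \eqref{MV} with fading memory, and this equation has one periodic or constant solution near each $K_e$.
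\item \emph{Long excursions are no cheaper than short ones.} A discounted value function has only finitely many levels near which the process can linger. Between these levels we use a supermartingale.
\end{itemize}
Our gradient estimate is a discrete version of that of Bakry and \'Emery~\cite{BE}, in the spirit of~\cite{BCDP}. Operator norm conditions for Gibbs measures were developed in~\cite{BB,EKZ,AJKPV}. The Hessian bound uses a maximum principle for quadratic forms of the kind introduced by Hamilton~\cite{Ham}. The norm in Lemma~\ref{Lnorm} is a common Lyapunov function as in~\cite{MP}.

\subsection{Examples}

In the noisy majority model, $\cZ=\{0,1\}$. At rate one a particle polls three neighbours, with replacement. It adopts their majority opinion with probability $1-\eps$ and the other opinion otherwise. Writing $\xi(1)=\frac12+u$, equation \eqref{MV} becomes $\dot u=(1-2\eps)(\frac32u-2u^3)-u$. For $0<\eps<1/6$, assumption (B) holds with $|L|=2$.

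In a model of wireless access, the state of a node is its backoff stage $z$. The node attempts a transmission at rate $c_z>0$. The attempt collides with probability $1-\exp\{-\sum_wc_w\xi(w)\}$, where $\xi$ is the empirical measure of its neighbours in the interference graph. A collision advances the stage and a success resets it. Assumptions (A1) and (A2) hold, while (B) has to be checked for the given parameters.

In general, (B) holds whenever \eqref{MV} is a Morse--Smale system. The stable orbits may be limit cycles.

\subsection{Outline of the paper}

Section~\ref{sec:fin} proves locality over finite time durations. Section~\ref{sec:large} studies the large time behaviour and proves Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{sec:eig} and~\ref{sec:mf}.

\section{Preliminaries: Large deviations over finite time durations}\label{sec:fin}

The aim of this section is the following result, which does not use (B).

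\begin{theorem}\label{Tlap}
Let $g\in C^1(\R^\cZ)$ have bounded derivative $g'$, and put
\[
Z_T(G,x)=\frac1N\log E_x\,e^{Ng(m(X_T))}.
\]
There is $\kappa_0>0$, depending only on the rates and on $\sup|g'|$, such that the following hold for every $T\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If the $G_n$ are $D$-regular with $\kappa(G_n)\le\kappa_0$ and $(G_n,x_n)$ converges locally, then $Z_T(G_n,x_n)$ converges to a limit that depends only on the local limit.
\item If $\kappa(G_n)\to0$ and $m(x_n)\to\xi$, then $Z_T(G_n,x_n)\to\sup_\phi\{g(\phi_T)-S_{[0,T]}(\phi|\xi)\}$.
\end{enumerate}
\end{theorem}

\subsection{Notation and a priori bounds}

The positive constants $c,C$ depend on the rates and on a parameter $M$ when one is present. They depend neither on the graph nor on time, unless a subscript says so. We write $|\cdot|$ for Euclidean length. Lipschitz functions on $\cZ^N$ refer to the Hamming distance divided by $N$, and $\bar d$ is the associated Wasserstein distance.

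A \emph{move} is a pair $\alpha=(i,z)$, and $x^\alpha$ is obtained from $x$ by replacing $x_i$ with $z$. The moves $\alpha,\beta,\gamma$ are always located at vertices $i,j,k$ respectively. Sums over $\gamma=(k,z)$ run over the moves allowed at $x$, those with $(x_k,z)\in\cE$. Put $\nabla_\alpha f(x)=f(x^\alpha)-f(x)$ and $[f]=\max_x|\nabla f(x)|$. Then
\begin{equation}\label{osc}
|f(x)-f(y)|\le2\sqrt N\,[f].
\end{equation}
Indeed, when $n$ coordinates still differ, one of them can be corrected at a cost of at most $[f]/\sqrt n$.

We use three facts about the operator norm. It is at most the largest absolute row or column sum. It is submultiplicative for the entrywise product. Deleting diagonal blocks at most doubles it.

Extend the rates to $\R^\cZ$, with values in $[c,C]$ and with three bounded derivatives. An \emph{interaction matrix} is a symmetric matrix $B$ with zero diagonal and $\sum_j|B_{ij}|\le2$ for all $i$. Given a piecewise continuous path $\phi$, let $P^{B,\phi}$ denote the process in which particle $i$ has rate matrix $\lambda(y_i)$, where $y_i=\phi_t+(Bx)_i$. Let $r^0_\gamma(t,x)$ be its rate for the move $\gamma$. The original system is $P^{A,0}$. The \emph{frozen system} is $P^\phi=P^{B_G,\phi}$, where $B_G$ is $A-\Pi$ with its diagonal deleted. Note that $\|B_G\|\le2\kappa(G)$ and
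\begin{equation}\label{split}
(Ax)_i=m(x)+(B_Gx)_i-\delta_{x_i}/N .
\end{equation}

\begin{lemma}\label{Lconc}
Let $f$ be $1$-Lipschitz and $s\le t$.
\begin{enumerate}[label=(\roman*)]
\item For $\eta>0$ there is $\delta=\delta(t,\eta)>0$ such that $P_x(|f(X_s)-P_sf(x)|>\eta)\le2e^{-\delta N}$.
\item Suppose that all $1$-Lipschitz functions have variance at most $C/N$ under $\nu$, and let $\phi_s=E_\nu m(X_s)$. Then $\Var_\nu f(X_s)\le C_t/N$ and $\bar d(\nu P_s,\nu P^\phi_{0,s})\le C_t/\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the basic coupling, new disagreements appear at a total rate of at most $C$ times the number of present ones. So $P_sf$ is $e^{Cs}$-Lipschitz. The martingale $P_{s-u}f(X_u)$ therefore has jumps of size at most $C_t/N$, at total rate at most $CN$. This gives (i) and the variance bound. When we couple the original system with $P^\phi$, identity \eqref{split} adds a rate of at most $C(|m(X_s)-\phi_s|+1/N)$ per vertex. Gronwall's inequality completes the proof.
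\end{proof}

For $\theta\in L^1([0,T];\R^\cZ)$ and a non-zero function $F\ge0$, put
\begin{equation}\label{hdef}
h(t,x)=E^{B,\phi}_{t,x}\Big[\exp\Big\{N\int_t^T\theta_s\cdot m(X_s)\,ds\Big\}F(X_T)\Big].
\end{equation}
Normalising the weight gives the \emph{tilted law} $Q_{t,x}$. It is Markov, with rates $r_\gamma(x)=r^0_\gamma(x)h(x^\gamma)/h(x)$. Let $J_i(I)$ count the jumps of particle $i$ during $I$.

\begin{lemma}\label{Lap}
Suppose that $t\le T-1$, or that $|\nabla_\alpha\log F|\le M$ for all $\alpha$. Let $I=[t,(t+1)\wedge T]$. Then, for every $K\ge1$,
\[
E_{Q_{t,x}}J_i(I)\le C_K+\frac1K\int_I|\theta_s|\,ds,\qquad
|\nabla_\alpha\log h(t,x)|\le C\Big(1+\int_I|\theta_s|\,ds\Big).
\]
\end{lemma}

\begin{proof}
Fix the paths of all particles other than $i$. Since $B_{ii}=0$, the factor of the path density that belongs to $i$ is the law of a chain $Y$ on $\cZ$ with rates in $[c,C]$ on $\cE$. The other factors and the tilt contribute $e^{U(Y|_I)}$, times a non-negative weight that depends on $Y$ from the right endpoint $t'$ of $I$ onwards. The oscillation of $U$ is at most
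\[
w=C\Big(1+\int_I|\theta_s|\,ds+\sum_k|B_{ki}|J_k(I)\Big).
\]
Let $\chi(z)$ be the expectation of the later weight given $Y_{t'}=z$. From every initial state we have $E\chi(Y_{t'})\ge c\max\chi$. This follows from (A1) if $t\le T-1$, and from the hypothesis on $F$ otherwise.

Thus, under $Q_{t,x}$, the conditional law of the path of $i$ on $I$ has density at most $Ce^w$ with respect to the law of $Y$. The conditional expectation of $e^{KJ_i(I)}$ is then at most $C_Ke^w$. By Jensen's inequality, $n=\max_iE_{Q_{t,x}}J_i(I)$ satisfies $Kn\le C_K+C(1+\int_I|\theta|+2n)$. Taking $K$ large proves the first bound.

Changing the initial state of $i$ multiplies its conditional partition function by at least $ce^{-w}$. Hence $h(t,x^\alpha)/h(t,x)\ge c\exp\{-E_{Q_{t,x}}w\}$. The second bound follows by exchanging $x$ and $x^\alpha$.
\end{proof}

We record two consequences. First, there are constants $C_1,M_0$ such that, for $t\ge1$ and every non-zero $F\ge0$,
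\begin{equation}\label{harn}
\tfrac1N\log P_tF\text{ is $C_1$-Lipschitz},\qquad|\partial_t\log P_tF|\le CN,\qquad P_t(x,y)\ge e^{-(M_0-1)N}.
\end{equation}
For the last bound use $P_1(y,y)\ge e^{-CN}$.

Second, let $|\theta|\le M$ and $|\nabla_\alpha\log F|\le M$. Define $h'$ as in \eqref{hdef} from other rates $r'$ that satisfy $\sum_\gamma|r'_\gamma-r^0_\gamma|\le\eps N$ everywhere. Then $h$ solves the backward equation of $h'$ up to an error of at most $C\eps Nh$. By comparison,
\begin{equation}\label{cont}
|\log h'(0,x)-\log h(0,x)|\le C\eps NT.
\end{equation}
Replacing $B$ by $B'$ is such a change, with $\eps=C\|B-B'\|$, by the Cauchy--Schwarz inequality.

\subsection{Estimates under a spectral condition}

Let $\cV\subset\R^\cZ$ be the space of vectors with sum zero. Let $\mathcal Q$ be the set of rate matrices supported on $\cE$ whose entries on $\cE$ lie in a given compact subinterval of $(0,\infty)$. In the next two lemmas the constants depend on this interval.

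\begin{lemma}\label{Lnorm}
There is a norm on $\cV$ whose square $\Psi_0$ has a Lipschitz derivative and satisfies $\Psi_0'(a)(aq)\le-c\Psi_0(a)$ for all $a\in\cV$ and $q\in\mathcal Q$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ so small that all matrices $I+\tau q$ have diagonal entries at least $1/2$. By (A1), a product of $|\cZ|$ of them has entries bounded below, so it contracts the $\ell^1$ norm on $\cV$. Hence, for some $r<1$,
\[
\|a\|_0=\sup_{n\ge0}\ \sup_{q_1,\dots,q_n\in\mathcal Q}r^{-n}\|a(I+\tau q_1)\cdots(I+\tau q_n)\|_1
\]
is a norm, and each $I+\tau q$ contracts it by the factor $r$. A sufficiently close norm of the form $(\sum_u(a\cdot f_u)^{2p})^{1/2p}$ is contracted by a factor $r'<1$. Its square $\Psi_0$ is smooth away from $0$ and homogeneous of degree two. By convexity, $\tau\Psi_0'(a)(aq)\le\Psi_0(a+\tau aq)-\Psi_0(a)\le-(1-r'^2)\Psi_0(a)$.
\end{proof}

We regard $a=(a_i)\in\cV^N$ as a vector indexed by moves, and put $\Psi(a)=\sum_i\Psi_0(a_i)$. Then $c|a|^2\le\Psi(a)\le C|a|^2$, and $\Psi'$ is $C$-Lipschitz.

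Consider a system in which particle $k$ has a rate matrix $q_k(t,x)\in\mathcal Q$ that does not depend on $x_k$ and is piecewise continuous in $t$. Write $r_\gamma$ for its rates and $aq=(a_iq_i)_i$. Its \emph{influence matrix} $\Gamma(t,x)$ has entries
\[
\Gamma_{(k,z,z'),\alpha}=\frac{q_k(x^\alpha)(z,z')}{q_k(x)(z,z')}-1,\qquad(z,z')\in\cE.
\]
For an allowed move $\gamma=(k,z')$ we abbreviate the row $(k,x_k,z')$ to $\gamma$. Define $a^\gamma\in\cV^N$ by $a^\gamma_\alpha=(1+\Gamma_{\gamma\alpha})a_\alpha$ for $\alpha=(i,z)$ with $z\ne x_i$. The remaining coordinates are fixed by the zero sum condition. Then $a^\gamma_k=a_k$, and
\begin{equation}\label{conn}
\sum_\gamma|a^\gamma-a|^2\le C\|\Gamma\|^2|a|^2 .
\end{equation}

\begin{lemma}\label{Lgrad}
If $\sup_{t,x}\|\Gamma\|$ is small enough, then the transition operators of this system satisfy
\[
[P_{s,t}f]\le Ce^{-c_0(t-s)}[f],\qquad\Var_{s,x}f(X_t)\le C[f]^2,
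\]
for some constant $c_0>0$.
\end{lemma}

\begin{proof}
Put $f_s=P_{s,t}f$ and apply $\nabla_\alpha$ to the backward equation. A move $\gamma$ with $k\ne i$ contributes $r_\gamma\{(1+\Gamma_{\gamma\alpha})\nabla_\gamma\nabla_\alpha f_s+\Gamma_{\gamma\alpha}\nabla_\gamma f_s\}$. The moves at $i$ contribute the action of $q_i$ on $z\mapsto f_s(x^{(i,z)})$, up to a term that does not depend on $z$. Since $a_k$ has sum zero, its pairing with $\nabla f_s$ does not depend on $x_k$. Thus, for $a\in\cV^N$,
\[
-\partial_s\langle a,\nabla f_s(x)\rangle=\sum_\gamma r_\gamma\langle a^\gamma,\nabla f_s(x^\gamma)-\nabla f_s(x)\rangle+\langle aq,\nabla f_s(x)\rangle+\sum_\gamma r_\gamma(\Gamma a)_\gamma\nabla_\gamma f_s(x).
\]
Let $\mu(s)$ be the maximum of $\langle a,\nabla f_s(x)\rangle$ over $x$ and over $\Psi(a)=1$. It is comparable to $[f_s]$. It is also Lipschitz in $s$, and for almost every $s$ its derivative can be computed at a maximiser $(x,a)$.

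For all $y$ and $v\in\cV^N$ we have $\langle v,\nabla f_s(y)\rangle\le\frac\mu2(1+\Psi(v))$, with equality at $(x,a)$. Therefore $\langle v,\nabla f_s(x)\rangle=\frac\mu2\Psi'(a)v$. So the second term above is at most $-c\mu$, by Lemma~\ref{Lnorm}. The pairing in the first term is at most
\[
\tfrac\mu2\{\Psi(a^\gamma)-\Psi(a)-\Psi'(a)(a^\gamma-a)\}\le C\mu|a^\gamma-a|^2 .
\]
By \eqref{conn}, $-\mu'\le(-c+C\|\Gamma\|^2+C\|\Gamma\|)\mu$. This proves the first bound. The variance equals $E\int_s^t\sum_\gamma r_\gamma(\nabla_\gamma f_u)^2\,du$, which gives the second.
\end{proof}

Let $\kappa=\|B\|$. Then $\sum_jB_{ij}^2\le\kappa^2$. For $\alpha=(i,z)$ put $\Delta_\alpha=\delta_z-\delta_{x_i}$. The influence matrix $\Gamma^0$ of $P^{B,\phi}$ has entries $B_{ki}(\log\lambda_{z,z'})'(y_k)\cdot\Delta_\alpha+O(B_{ki}^2)$. The first part is a sum of boundedly many copies of $B$ with bounded row and column multipliers. The second part has row and column sums $O(\kappa^2)$. Hence
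\begin{equation}\label{G0}
\|\Gamma^0\|\le C\kappa .
\end{equation}
Similarly, let $f_k$ be functions with three uniformly bounded derivatives. For $i\ne j$,
\[
\sum_k\nabla_\alpha\nabla_\beta f_k(y_k)=\sum_kB_{ki}B_{kj}f_k''(y_k)(\Delta_\alpha,\Delta_\beta)+O\Big(\kappa\sum_k|B_{ki}||B_{kj}|\Big).
\]
So the matrix with these entries for $i\ne j$, and zero entries for $i=j$, satisfies
\begin{equation}\label{sec}
\Big\|\Big(\sum_k\nabla_\alpha\nabla_\beta f_k(y_k)\Big)_{\alpha,\beta}\Big\|\le C\kappa .
\end{equation}

We now take $F(x)=e^{N\zeta\cdot m(x)}$ in \eqref{hdef}, with $\phi$ and $\theta$ continuous and $|\theta|,|\zeta|\le M$. We call this a \emph{linear tilt}. By Lemma~\ref{Lap}, the tilted rate matrices
\[
q_k(x)(z,z')=\lambda_{z,z'}(y_k)\,h(x^{(k,z')})/h(x^{(k,z)})
\]
lie in a set $\mathcal Q$ that depends only on $M$ and the rates. Define
\[
H_{\alpha\beta}(t,x)=\frac{h(x^{\alpha\beta})h(x)}{h(x^\alpha)h(x^\beta)}-1\quad(i\ne j),\qquad H_{\alpha\beta}=0\quad(i=j).
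\]

\begin{lemma}\label{Lhess}
If $\kappa=\|B\|$ is small enough, depending only on $M$ and the rates, then $\|H(t,x)\|\le C\kappa$ for all $T,t,x$. The influence matrix of the tilted system also satisfies $\|\Gamma\|\le C\kappa$.
\end{lemma}

\begin{proof}
Let $\mu(t)$ be the maximum of $|H(t,x)(a,a)|$ over $x$ and over $\Psi(a)=1$. The symmetric matrix $H(x)$ vanishes on the rows $(i,x_i)$, so $\|H(x)\|\le C\mu$. We have $\mu(T)=0$. We shall prove that, as long as $\omega=\kappa+\mu$ is below a small constant,
\begin{equation}\label{ricc}
-\mu'\le-c\mu+C(\kappa+\omega^2).
\end{equation}
For small $\kappa$ this keeps $\mu$ below $C\kappa$ at all times.

Write $\hat H=1+H$ entrywise. Let $\sigma_{ij}$ be $|B_{ij}|$ plus the largest $|H_{\alpha\beta}(x)|$ with $\alpha$ at $i$ and $\beta$ at $j$. Then $\sum_j\sigma_{ij}^2\le C\omega^2$, so a matrix with entries $O(\sigma_{ij}^2)$ has norm $O(\omega^2)$. For $k\ne i$,
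\begin{equation}\label{GH}
\begin{aligned}
\Gamma_{(k,z,z'),\alpha}&=(1+\Gamma^0_{(k,z,z'),\alpha})\frac{\hat H_{(k,z')\alpha}}{\hat H_{(k,z)\alpha}}-1\\
&=\Gamma^0_{(k,z,z'),\alpha}+H_{(k,z')\alpha}-H_{(k,z)\alpha}+O(\sigma_{ki}^2).
\end{aligned}
\end{equation}
Hence $\|\Gamma\|\le C\omega$, and the entries of $\Gamma$ are $O(\sigma_{ki})$. In particular, the second assertion follows from the first.

The backward equation reads $-\partial_t\log h=\sum_\gamma(r_\gamma-r^0_\gamma)+N\theta\cdot m$. For $i\ne j$ it gives
\[
-\partial_tH_{\alpha\beta}=\hat H_{\alpha\beta}\,\nabla_\alpha\nabla_\beta\sum_\gamma(r_\gamma-r_\gamma^0).
\]
The terms $r^0_\gamma$ contribute a matrix of norm $O(\kappa)$. This follows from \eqref{sec} for $k\notin\{i,j\}$ and from \eqref{G0} for $k\in\{i,j\}$. It remains to treat the terms $r_\gamma$.

\emph{Moves with $k\notin\{i,j\}$.} Put $\epsilon_{\gamma\alpha\beta}=\exp\{\nabla_\alpha\nabla_\beta\log r^0_\gamma\}-1$ and $\Xi=(1+\Gamma_{\gamma\alpha})(1+\Gamma_{\gamma\beta})$. Then
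\[
r_\gamma(x^{\alpha\beta})=r_\gamma(x)\,\Xi\,(1+\epsilon_{\gamma\alpha\beta})\,\hat H_{\alpha\beta}(x^\gamma)/\hat H_{\alpha\beta}(x).
\]
Consequently,
\begin{equation}\label{three}
\hat H_{\alpha\beta}\nabla_\alpha\nabla_\beta r_\gamma
=r_\gamma\big\{\Xi\,\nabla_\gamma H_{\alpha\beta}+\Gamma_{\gamma\alpha}\Gamma_{\gamma\beta}\hat H_{\alpha\beta}(x)+\Xi\,\epsilon_{\gamma\alpha\beta}\hat H_{\alpha\beta}(x^\gamma)\big\}.
\end{equation}
After summation over $\gamma$, the second term gives a matrix of norm $O(\|\Gamma\|^2)=O(\omega^2)$. The third gives $\sum_\gamma r_\gamma(x)\nabla_\alpha\nabla_\beta\log r^0_\gamma$, which has norm $O(\kappa)$ by \eqref{sec}, plus a remainder bounded by
\[
C\sum_\gamma|B_{ki}||B_{kj}|\big(\sigma_{ki}+\sigma_{kj}+|H_{\alpha\beta}(x^\gamma)|\big).
\]
By the Cauchy--Schwarz inequality, the row and column sums of this remainder are $O(\kappa\omega)$.

Pairing the first term of \eqref{three} with $a\otimes a$ gives $r_\gamma\{H(x^\gamma)-H(x)\}(a^\gamma,a^\gamma)$, except that the rows and columns at vertex $k$ are missing. For $j\ne k$ we have $\hat H_{(k,z)\beta}(x^\gamma)=\hat H_{(k,z)\beta}(x)/\hat H_{\gamma\beta}(x)$. Since $a_k$ has sum zero,
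\[
\sum_za_{(k,z)}\nabla_\gamma H_{(k,z)\beta}=\Big(\frac1{\hat H_{\gamma\beta}}-1\Big)\sum_za_{(k,z)}H_{(k,z)\beta}=O(|a_k|\sigma_{kj}^2).
\]
Restoring the missing rows and columns therefore changes the sum over $\gamma$ by $O(\omega^2|a|^2)$.

\emph{Moves with $k=i$.} For $\alpha=(i,z)$, their second difference is $e_\beta(z)-e_\beta(x_i)$, where $e_\beta(z)=\sum_{z':(z,z')\in\cE}q_i(z,z')\Gamma_{(i,z,z'),\beta}$. The factor $\hat H_{\alpha\beta}$ changes this by $O(\sigma_{ij}^2)$. By \eqref{GH} and \eqref{G0}, the pairing with $a\otimes a$ is $H(aq,a)+O(\kappa+\omega^2)|a|^2$. The moves with $k=j$ contribute the same amount.

Altogether, for $\Psi(a)=1$,
\[
-\partial_tH(x)(a,a)=\sum_\gamma r_\gamma\{H(x^\gamma)-H(x)\}(a^\gamma,a^\gamma)+2H(x)(aq,a)+O(\kappa+\omega^2).
\]
Let $(x,a)$ be a maximiser, and let $s$ be the sign of $H(x)(a,a)$. The function $\mu\Psi(v)-sH(y)(v,v)$ is non-negative and vanishes at $(y,v)=(x,a)$. So its derivative in $v$ vanishes there. This yields $2sH(x)(aq,a)=\mu\Psi'(a)(aq)\le-c\mu$, and also
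\[
s\{H(x^\gamma)-H(x)\}(a^\gamma,a^\gamma)\le\mu\Psi(a^\gamma)-sH(x)(a^\gamma,a^\gamma)\le C\mu|a^\gamma-a|^2 .
\]
Now \eqref{conn} gives \eqref{ricc}.
\end{proof}

\subsection{Locality}

For a linear tilt of the frozen system $P^\phi$, put $\mathcal F(G,x;\phi,\theta,\zeta)=N^{-1}\log h(0,x)$.

\begin{proposition}\label{Ploc}
Given $M$, there is $\kappa_0>0$ with the following property. For all $D,T$ and $\delta>0$ there is a radius $n_0$ such that each $(\phi,\theta,\zeta)$ with $|\theta|,|\zeta|\le M$ admits a function $\mathsf f$ of labelled balls of radius $n_0$, with $|\mathsf f|\le C_T$ and
\[
\Big|\mathcal F(G,x;\phi,\theta,\zeta)-\frac1N\sum_i\mathsf f(\text{ball around }i)\Big|\le\delta,
\]
for all $D$-regular $G$ with $\kappa(G)\le\kappa_0$ and all $x$.
\end{proposition}

\begin{proof}
Let $B$ be $A-A^n$ with its diagonal deleted. It is an interaction matrix with $\|B\|\le4\kappa_0$ and $\|B-B_G\|\le2\kappa_0^n$. By \eqref{cont}, we may replace $B_G$ by $B$ for a large fixed $n$.

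Call a family $(f_\alpha(t,x))$ \emph{local} if $f_\alpha$ is computed from the labelled ball of some fixed radius around $i$, by one rule for all $D$-regular graphs. The rule may depend on $(\phi,\theta,\zeta)$, but the radius may not. The rates $r^0$ are now local.

The ratios $p_\alpha=h(x^\alpha)/h(x)$ lie in an interval $[1/M_1,M_1]$, by Lemma~\ref{Lap}, and they are local at time $T$. The backward equation gives
\[
-\partial_tp_\alpha=\sum_{\gamma:k\ne i}r^0_\gamma(x^\alpha)\,p_\gamma\nabla_\gamma p_\alpha+\mathcal N_\alpha(p),
\]
where, for $\alpha=(i,z)$,
\begin{align*}
\mathcal N_\alpha(p)&=p_\alpha\Big\{\sum_{\gamma:k\ne i}(\nabla_\alpha r_\gamma^0)(p_\gamma-1)+s_i(z)-s_i(x_i)\Big\},\\
s_i(z)&=\theta_t(z)+\sum_{z':(z,z')\in\cE}\lambda_{z,z'}(y_i)\Big(\frac{p_{(i,z')}}{p_{(i,z)}}-1\Big).
\end{align*}
For vectors with entries in $[1/M_1,M_1]$, the derivative of $\mathcal N$ has bounded row and column sums. So $\mathcal N$ is $C$-Lipschitz in the Euclidean norm.

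Given $\bar p$ with values in $[1/M_1,M_1]$, let $f$ solve the linear equations
\begin{equation}\label{pol}
-\partial_tf_\alpha=\sum_{\gamma:k\ne i}r^0_\gamma(x^\alpha)\,\bar p_\gamma\nabla_\gamma f_\alpha+\mathcal N_\alpha(\bar p),\qquad f(T)=p(T).
\end{equation}
Put $\bar r_\gamma=r^0_\gamma\bar p_\gamma$. Since $\nabla_\gamma p_\alpha=p_\alpha H_{\gamma\alpha}$, the difference $v=f-p$ satisfies
\begin{align*}
-\partial_tv_\alpha&=\sum_{\gamma:k\ne i}\bar r_\gamma(1+\Gamma^0_{\gamma\alpha})\nabla_\gamma v_\alpha+w_\alpha,\\
w_\alpha&=p_\alpha\sum_\gamma r^0_\gamma(1+\Gamma^0_{\gamma\alpha})H_{\gamma\alpha}(\bar p_\gamma-p_\gamma)+\mathcal N_\alpha(\bar p)-\mathcal N_\alpha(p).
\end{align*}
Lemma~\ref{Lhess} gives $|w|\le C|\bar p-p|$. Next,
\[
2v_\alpha(1+\Gamma^0_{\gamma\alpha})\nabla_\gamma v_\alpha\le\nabla_\gamma(v_\alpha^2)+(\Gamma^0_{\gamma\alpha}v_\alpha)^2 .
\]
The terms with $i=k$, which are absent from the sum, satisfy $-\nabla_\gamma(v_\alpha^2)\le v_\alpha^2$. Summing, we obtain
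\[
-\partial_t|v|^2\le\sum_\gamma\bar r_\gamma\nabla_\gamma|v|^2+C|v|^2+C|\bar p-p|^2 .
\]
Let $e(f,t)=\max_x|f-p|^2/N$. The maximum principle gives $e(f,t)\le C_T\int_t^Te(\bar p,s)\,ds$.

If $\bar p$ is local, then \eqref{pol} represents $f_\alpha$ as the expectation of a bounded local functional of a finite range particle system with bounded rates. Such a system has finite speed of propagation in its graphical construction. Running it only in a large ball around $i$ therefore approximates $f_\alpha$ uniformly by a local family. Truncation to $[1/M_1,M_1]$ does not increase $e$. Start from $\bar p=1$ and repeat these operations $u$ times, with small enough approximation errors. This produces a local $\bar p$ with $\sup_te(\bar p,t)\le C_T^u/u!+\delta'$, for any prescribed $\delta'>0$.

Let $\bar Q$ be the law of the system with rates $r^0_\gamma\bar p_\gamma$, started at $x$, and write $\KL$ for relative entropy. Then
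\[
\log h(0,x)=N\,E_{\bar Q}\Big[\int_0^T\theta_t\cdot m(X_t)\,dt+\zeta\cdot m(X_T)\Big]-\KL(\bar Q\|P_x^{B,\phi})+\KL(\bar Q\|Q_{0,x}).
\]
The last term is at most $CNT\sup_te(\bar p,t)$. The other two are sums over vertices of expectations of bounded local functionals under $\bar Q$. A final use of the finite speed of propagation gives $\mathsf f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tlap}]
For (ii), note that $\sum_i|(Ax)_i-m(x)|\le CN\kappa(G)$. By \eqref{cont}, $Z_T$ is within $CT\kappa(G)$ of the same quantity for the mean-field system. The large deviation principle for that system and Varadhan's lemma give the limit.

For (i), we write $m_t=m(X_t)$ and let $J$ be the total number of jumps in $[0,T]$. For a law $Q$ on paths started at $x$, with finite entropy relative to $P_x$, put
\[
\phi^Q_t=E_Qm_t,\qquad\mathcal J(Q)=g(\phi^Q_T)-N^{-1}\KL(Q\|P_x^{\phi^Q}).
\]

\emph{Step 1: $Z_T\le\sup\mathcal J+o(1)$.} The law $Q^*\propto e^{Ng(m_T)}P_x$ has density at most $e^{CN}$. Under $P_x$ the jumps are dominated by a Poisson process of rate $CN$. Hence, with $Q^*$-probability at least $1/2$, we have $J\le C_TN$ and $m$ lies in one of finitely many tubes of uniform radius $\delta$. The number of tubes depends only on $\delta$ and $T$. Let $Q$ be $Q^*$ conditioned on $J\le C_TN$ and on the most likely tube. Then $\KL(Q\|Q^*)=O(1)$, so
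\[
Z_T=E_Qg(m_T)-N^{-1}\KL(Q\|P_x)+O(1/N).
\]
Under $Q$ we have $|m_t-\phi^Q_t|\le2\delta$. By \eqref{split}, $|\log dP_x/dP_x^{\phi^Q}|\le C_T(\delta N+1)$. Since $\delta$ is arbitrary, the claim follows.

\emph{Step 2: the supremum is attained at a bounded linear tilt.} Let $P^\circ=P_x^{B_G,0}$ and $l_\phi=\log dP_x^\phi/dP^\circ$. Then $|l_\phi|\le C(J+NT)$, and $J$ has all exponential moments. So a maximising sequence $Q_u$ has bounded entropy relative to $P^\circ$. Along a subsequence its densities converge weakly in $L^1$ to that of a law $Q$, and $\phi^{Q_u}\to\phi:=\phi^Q$ pointwise. The entropy inequality and dominated convergence give $E_{Q_u}l_{\phi^{Q_u}}\to E_Ql_\phi$. By lower semicontinuity of entropy, $Q$ is a maximiser.

Put $\zeta=g'(\phi_T)$. Differentiating $l_\phi$ in $\phi$, define $\theta$ by
\begin{equation}\label{theta}
\theta_t\,dt=\frac1NE_Q\sum_\gamma(\log\lambda_\gamma)'(y_k)\,(dJ_\gamma-r^0_\gamma\,dt).
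\end{equation}
Here $J_\gamma$ counts the moves $\gamma$, and $\lambda_\gamma$ is the rate function of that move. The right side is absolutely continuous because $Q\ll P^\circ$.

Let $Q'$ have finite entropy. Compare $Q$ with $(1-s)Q+sQ'$, use the convexity of $\KL(\cdot\|P_x^\phi)$, and let $s\downarrow0$. This shows that $Q$ maximises
\[
Q'\mapsto E_{Q'}\Big[\int_0^T\theta_t\cdot m_t\,dt+\zeta\cdot m_T\Big]-N^{-1}\KL(Q'\|P_x^\phi).
\]
By the Gibbs variational principle, $Q$ is the tilted law with parameters $(\phi,\theta,\zeta)$.

For $I=[t,(t+1)\wedge T]$, formula \eqref{theta}, the Markov property and Lemma~\ref{Lap} give
\[
\int_I|\theta|\le C\Big(1+\max_iE_QJ_i(I)\Big)\le C\Big(1+C_K+K^{-1}\int_I|\theta|\Big).
\]
Taking $K$ large bounds $\int_I|\theta|$. By Lemma~\ref{Lap} the tilted rates are then bounded. Now \eqref{theta} shows that $\theta$ is continuous and that $|\theta|,|\zeta|\le M-1$, where $M$ depends only on the rates and $\sup|g'|$. We choose $\kappa_0$ for this $M$.

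\emph{Step 3: transfer to another graph.} Let $(G,x)$ and $(G',x')$ be two terms of the sequence, and let $o(1)$ refer to both indices tending to infinity. Let $Q$ be the maximiser on $G$. Let $Q'$ be the tilted law on $G'$ with the same parameters $(\phi,\theta,\zeta)$.

By Proposition~\ref{Ploc}, the values of $\mathcal F$ on the two graphs differ by $o(1)$, uniformly over tilts bounded by $M$. For all these tilts, Lemmas~\ref{Lgrad} and~\ref{Lhess} bound the variance of $m_t$ by $C$ divided by the number of vertices. So the second derivative of $\mathcal F$ in any direction $(\theta',\zeta')$ of supremum norm at most one is bounded by $C_T$. The first derivatives on the two graphs therefore differ by $o(1)$, uniformly in the direction. These derivatives are $E[\int\theta'\cdot m_t\,dt+\zeta'\cdot m_T]$. Using the variance bound once more, we get
\[
E_{Q'}\Big[\int_0^T|m_t-\phi_t|\,dt+|m_T-\phi_T|\Big]=o(1).
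\]
On either graph, the entropy per vertex of the tilted law relative to $P^\phi$ equals $E[\int\theta\cdot m_t\,dt+\zeta\cdot m_T]-\mathcal F$. So the two entropies per vertex differ by $o(1)$. Since $Q'$ has bounded rates, \eqref{split} and the last display allow us to replace $P^\phi$ by the original law on $G'$, with a further error $o(1)$ per vertex. The Gibbs variational principle and Step~1 now give
\[
Z_T(G',x')\ge\mathcal J(Q)-o(1)\ge Z_T(G,x)-o(1).
\]
By symmetry, $Z_T(G_n,x_n)$ is a Cauchy sequence. Interlacing two sequences with the same local limit shows that they have the same limiting value.
\end{proof}

\section{Large time behaviour}\label{sec:large}

Fix a sequence of graphs as in Theorem~\ref{T1}, or one with $\kappa(G_n)\to0$. We suppress $n$. We prove both cases together, since only Theorem~\ref{Tlap} distinguishes between them.

The constants are chosen in the following order. The proof of Lemma~\ref{Lpers} fixes disjoint closed tubes around the orbits $K_e$, depending only on \eqref{MV}. We choose $\rho$ so that the $3\rho$-neighbourhood of each $K_e$ lies in its tube and, if $K_e$ is stable, in its basin. For $a\in L$, let $U_a^+$ be defined as $U_a$ but with radius $2\rho$. Choose $T_0\ge1$ so that every solution of \eqref{MV} that starts within $2\rho$ of $K_a$ is within $\rho/2$ of $K_a$ at all times $t\ge T_0$. Choose smooth functions $g_a:\R^\cZ\to[-M_0,0]$ with $g_a(m(x))=0$ on $U_a$ and $g_a(m(x))=-M_0$ outside $U_a^+$, and put
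\[
F_a(x)=e^{Ng_a(m(x))}.
\]
Finally, take $\kappa_0$ small enough for Theorem~\ref{Tlap} with these functions and for the arguments below.

\subsection{Preliminary results}

Define
\[
\mathcal R(\xi,x)=\frac1N\sum_k\delta_{x_k}\big\{\lambda(\xi+(B_Gx)_k)-\lambda(\xi)\big\}\in\cV .
\]
By \eqref{split}, the drift of $m(X_t)$ is $\Phi(m)+\mathcal R(m,X_t)+O(1/N)$. The function $\mathcal R(\xi,\cdot)$ is $C$-Lipschitz. Since $\sum_k|(B_Gx)_k|^2\le CN\kappa_0^2$, we have $|\mathcal R|+|\partial_\xi\mathcal R|\le C\kappa_0$. Moreover,
\[
N\nabla_\alpha\mathcal R=\sum_k(B_G)_{ki}\,\delta_{x_k}\lambda'(\xi+(B_Gx)_k)\Delta_\alpha+O\big(|(B_Gx)_i|+\kappa_0^2\big),
\]
so that $[\mathcal R(\xi,\cdot)]\le C\kappa_0/\sqrt N$.

\begin{lemma}\label{Ltrap}
There is $c_1>0$ such that, for large $N$, $a\in L$ and $x\in U_a^+$,
\[
P_x\big(X_t\in U_a\text{ for all }T_0\le t\le e^{c_1N}\big)\ge1-e^{-c_1N}.
\]
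\end{lemma}

\begin{proof}
The martingale part of $m(X_t)$ has jumps $O(1/N)$ at rate $O(N)$. If $\kappa_0$ is small, Gronwall's inequality shows that $m(X_t)$ stays within $\rho/2$ of the solution of \eqref{MV} on $[0,2T_0]$, except with probability $e^{-3c_1N}$. Apply this at the multiples of $T_0$.
\end{proof}

A \emph{history} is a piecewise continuous path $\phi:(-\infty,0]\to M_1(\cZ)$. Put $\|\phi\|_*=\sup_{s\le0}e^{c_0s/2}|\phi_s|$, with $c_0$ from Lemma~\ref{Lgrad} for the frozen system. For a path $\phi$, let $\Theta_t\phi$ be the history $s\mapsto\phi_{t+s}$.

The generators of $P^\phi$ and $P^\psi$, applied to $f$, differ by at most $C|\phi_s-\psi_s|\sqrt N[f]$. Thus Lemma~\ref{Lgrad}, \eqref{osc} and Duhamel's formula give
\begin{equation}\label{forget}
|P^\phi_{-t,0}f(x)-P^\psi_{-t,0}f(y)|\le C\sqrt N\,[f]\,\big(e^{-c_0t}+\|\phi-\psi\|_*\big).
\end{equation}
Hence $\pi_\phi=\lim_{t\to\infty}P^\phi_{-t,0}(x,\cdot)$ exists and does not depend on $x$. A $1$-Lipschitz function has $[f]\le C/\sqrt N$. So it has variance at most $C/N$ under $\pi_\phi$, and $\bar d(\pi_\phi,\pi_\psi)\le C\|\phi-\psi\|_*$. Put $R_G(\phi)=\pi_\phi\mathcal R(\phi_0,\cdot)$. By \eqref{forget},
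\begin{equation}\label{RG}
|R_G(\phi)|\le C\kappa_0,\qquad|R_G(\phi)-R_G(\psi)|\le C\kappa_0\|\phi-\psi\|_* .
\end{equation}

Start the original system from $\nu=\delta_x$ or from $\nu=\pi_\psi$. Let $\phi_t=E_\nu m(X_t)$ for $t\ge0$. For $t<0$, let $\phi_t$ equal $m(x)$ in the first case and $\psi_t$ in the second. Lemma~\ref{Lconc}(ii), \eqref{forget} and the formula for the drift give, for $t>0$,
\begin{equation}\label{track}
\bar d(\nu P_t,\pi_{\Theta_t\phi})+|\dot\phi_t-\Phi(\phi_t)-R_G(\Theta_t\phi)|\le Ce^{-c_0t}+C_tN^{-1/2}.
\end{equation}
The term $Ce^{-c_0t}$ is absent when $\nu=\pi_\psi$.

Fix a large constant $C_0$. The $C_0$-Lipschitz histories form a compact set for $\|\cdot\|_*$. By \eqref{RG}, every subsequence of our graphs has a further subsequence along which $R_G$ converges uniformly on this set to a limit $R$. We work along such a subsequence. This suffices, because the costs \eqref{Vdef} are defined without reference to it. A \emph{solution} is a $C_0$-Lipschitz path in $M_1(\cZ)$, defined on $(-\infty,0]$ or on $\R$, such that
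\begin{equation}\label{mem}
\dot\phi_t=\Phi(\phi_t)+R(\Theta_t\phi).
\end{equation}
Solutions on $\R$ are called \emph{entire}.

\begin{lemma}\label{Lext}
A solution $\phi$ on $(-\infty,0]$ extends uniquely to an entire solution. For every $t\ge0$, we have $\pi_\phi m\to\phi_0$ and $\bar d(\pi_\phi P_t,\pi_{\Theta_t\phi})\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The bounded $\cV$-valued path $w_t=\pi_{\Theta_t\phi}m-\phi_t$, $t\le0$, satisfies $\dot w_t=w_t\lambda(\phi_t)+(R_G-R)(\Theta_t\phi)$. Lemma~\ref{Lnorm} gives $|w_0|\le C\sup|R_G-R|\to0$. Now start the system from $\pi_\phi$. By \eqref{track}, every limit point of its mean path extends $\phi$ as a solution. The extension is unique by Gronwall's inequality, and \eqref{track} gives the last assertion.
\end{proof}

\subsection{Behaviour near attractors}

\begin{lemma}\label{Lpers}
The tubes and $\kappa_0$ can be chosen so that the following hold.
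\begin{enumerate}[label=(\roman*)]
\item Up to translation in time, exactly one entire solution $\phi^e$ stays in the tube of $K_e$. It is constant or periodic, and it stays within $\rho/2$ of $K_e$.
\item If $e\notin L$, some entire solution stays in this tube for all $t\le0$ and leaves it later.
\item Every non-empty, compact, translation invariant set of entire solutions contains some $\phi^e$. Here we use the topology of locally uniform convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Lyapunov--Perron method. Near a periodic orbit, take tubular coordinates $(\vartheta,y)$, where $\vartheta\in\R$ is the time along the orbit and $y$ is transversal. With $\vartheta$ as independent variable, the equation $\dot\phi=\Phi(\phi)+\varsigma$ becomes
\[
\frac{dy}{d\vartheta}=\mathsf M(\vartheta)y+n_1(\vartheta,y,\varsigma),\qquad\frac{dt}{d\vartheta}=1+n_2(\vartheta,y,\varsigma).
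\]
All coefficients are periodic in $\vartheta$. The functions $n_1,n_2$ are $C^2$ and vanish at $(y,\varsigma)=0$, as does $\partial_yn_1$. Near an equilibrium the same holds with $\vartheta=t$ and $n_2=0$. By hyperbolicity, the linear equation has an exponential dichotomy. The tube is $\{|y|\le\rho_*\}$.

Consider pairs $(y,\varsigma)$ of continuous functions on $\R$, with $y$ $1$-Lipschitz, $|y|\le\rho_*$ and $|\varsigma|\le C\kappa_0$. Through the equation for $t$, a pair determines a $C_0$-Lipschitz path $\phi$ up to translation. Map the pair to $(\hat y,\hat\varsigma)$, where $\hat\varsigma(\vartheta)=R(\Theta_{t(\vartheta)}\phi)$ and $\hat y$ is the bounded solution of $\hat y'=\mathsf M\hat y+n_1(\vartheta,y,\varsigma)$.

Let $\delta y$ and $\delta\varsigma$ be the supremum distances between two pairs. Their histories ending at the same $\vartheta$ differ at lag $s$ by at most $C(1+s)(\delta y+\delta\varsigma)$. By \eqref{RG} and the dichotomy,
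\[
\delta\hat\varsigma\le C\kappa_0(\delta y+\delta\varsigma),\qquad\delta\hat y\le C(\rho_*+\kappa_0)\,\delta y+C\,\delta\varsigma,\qquad\sup|\hat y|\le C(\sup|y|^2+\kappa_0).
\]
Choose $\rho_*$ small and then $\kappa_0$ small. The map preserves the set of pairs and is a contraction for $\delta y+4C\,\delta\varsigma$. Its fixed points are exactly the entire solutions in the tube. The unique fixed point has $|y|\le C\kappa_0$, and it shares the translation symmetries of the coefficients. This proves (i).

On the half line $\vartheta\le0$, the same contraction gives a solution with any prescribed small unstable component at $\vartheta=0$. If $e\notin L$, we obtain two different solutions. By uniqueness of the fixed point on $\R$, at most one of their extensions stays in the tube. This proves (ii).

A compactness argument shows that, for small $\kappa_0$, every point on a closed $C\kappa_0$-chain lies within $\rho$ of $\bigcup_eK_e$. A set as in (iii) contains a minimal invariant subset, and hence a recurrent solution. By \eqref{RG}, each point of this solution lies on a closed $C\kappa_0$-chain. So the solution stays in one tube, and (i) applies.
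\end{proof}

Put $\nu_e=\pi_{\Theta_0\phi^e}$. For $a\in L$, Lemma~\ref{Lext} and the variance bound give $\nu_a(U_a)\to1$.

\begin{lemma}\label{Lvis}
Given $\eta>0$ and $t_0\ge0$, there is $t_1$ such that the following holds for large $N$. For every $x$ there are $e\in\bar L$ and $t\in[t_0,t_1]$ with $\bar d(P_t(x,\cdot),\nu_e)\le\eta$. If $x\in U_a$, we can take $e=a$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $N\to\infty$ and $t_1\to\infty$. Along a subsequence their mean paths converge locally uniformly to a path $\phi$. By \eqref{track}, $\phi$ satisfies \eqref{mem} up to an error $Ce^{-c_0t}$. So the limit points of its translates as $t\to\infty$ form a set as in Lemma~\ref{Lpers}(iii). Hence $\Theta_t\phi$ comes arbitrarily close to some $\Theta_0\phi^e$ at arbitrarily large times. If the initial points lie in $U_a$, then $e=a$, by Lemmas~\ref{Ltrap} and~\ref{Lconc}. This contradicts \eqref{track} for a suitable fixed $t$ and large $N$.
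\end{proof}

\begin{lemma}\label{Lacc}
Let $\eps>0$. For all sufficiently large $s$, and then all large $N$, every $x$ admits $a\in L$ such that
\[
\log P_{s+1}F(x)\ge\nu_a(\log P_1F)-\eps N\qquad\text{for all non-zero }F\ge0 .
\]
If $x\in U_a$, this holds for that $a$.
\end{lemma}

\begin{proof}
Put $u_t=N^{-1}\log P_{t+1}F$. By Jensen's inequality and \eqref{harn}, for any laws $\nu,\nu'$,
\begin{equation}\label{chain}
\nu u_{t+t'}\ge\nu'u_{t'}-C_1\bar d(\nu P_t,\nu').
\end{equation}
Let $e\notin L$ and take the solution in Lemma~\ref{Lpers}(ii). By parts (i) and (iii) of that lemma, its histories accumulate at $\Theta_0\phi^e$ as $t\to-\infty$, and at some $\Theta_0\phi^{e'}$ as $t\to\infty$. So \eqref{chain} and Lemma~\ref{Lext} give, for each $\eta>0$, a time $t$ such that $\nu_eu_{t+t'}\ge\nu_{e'}u_{t'}-\eta$ for all $t'\ge0$ and large $N$.

The map $e\mapsto e'$ has no cycle. Indeed, a cycle would give a closed $C\kappa_0$-chain through the boundary of a tube. Iterating the map therefore leads to an index in $L$. Together with Lemma~\ref{Lvis}, this gives a constant $t_2$ such that each $x$ admits $a\in L$ and $t\le t_2$ with
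\[
u_{t+t'}(x)\ge\nu_au_{t'}-\eps/2\qquad(t'\ge0).
\]

Take $t'=s-t$. Choose $t''=t'+O(1)$ to be a multiple of a period of $\phi^a$. Multiplying all rates by $t''/t'$ during $[0,t']$ costs relative entropy at most $CN/t'$. The Gibbs variational principle and Lemma~\ref{Lext} give
\[
\nu_au_{t'}\ge\nu_aP_{t''}u_0-C/t'\ge\nu_au_0-C/t'-o(1).
\]
For large $s$ this proves the lemma.
\end{proof}

\begin{corollary}\label{Cloc}
Let $0<\eps<c_1$ and $T_1=e^{\eps N}$. Then
\[
\min_xP_{T_1}\Big(x,\bigcup_{a\in L}U_a\Big)\to1,\qquad\max_{a\in L}\max_{x,y\in U_a}\|P_{T_1}(x,\cdot)-P_{T_1}(y,\cdot)\|_{\mathrm{TV}}\to0 .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lacc} with $\eps/4$ and a fixed $s\ge T_0$. For $F=P_{T_0}1_{U_a}$, we have $\nu_a(\log P_1F)=o(N)$, by Lemma~\ref{Ltrap} and \eqref{harn}. So from any point, a well is reached in time $s+1+T_0$ with probability at least $e^{-\eps N/2}$. Repeated trials reach a well before $T_1/2$ with probability tending to one. Lemma~\ref{Ltrap} gives the first limit.

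Let $x,y\in U_a$ and $S\subset\cZ^N$. One of $P_11_S$ and $P_11_{S^c}$ is at least $1/2$ on a set of $\nu_a$-measure at least $1/2$. By \eqref{harn}, its logarithm has variance $O(N)$ under $\nu_a$, and hence mean at least $-C\sqrt N$. Lemma~\ref{Lacc} gives $P_{s+1}(x,S)+P_{s+1}(y,S^c)\ge e^{-\eps N/2}$. Since $S$ is arbitrary, two copies can be coupled in time $s+1$ with at least this probability. Repeat the attempt up to time $T_1$. By Lemma~\ref{Ltrap}, both copies are in $U_a$ at the start of every attempt, with probability tending to one.
\end{proof}

\subsection{Costs of passage}

Fix $\xi_a\in K_a$ for each $a\in L$, and start the particles independently with law $\xi_a$. If $G_n$ converges locally, then $(G_n,X_s)$ converges locally in probability, by finite speed of propagation. If $\kappa(G_n)\to0$, then $m(X_s)$ converges in probability to the solution of \eqref{MV} started at $\xi_a$. In both cases, Theorem~\ref{Tlap} shows that
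\[
Z_{ab}(s,T)=\lim_{N\to\infty}\frac1N\log P_TF_b(X_s)\in[-M_0,0]\qquad(T\ge1)
\]
exists in probability and is deterministic. By Jensen's inequality, $Z_{ab}(s,T+t)\ge Z_{ab}(s+t,T)$. So $V_{ab}(s)=-\sup_{T\ge1}Z_{ab}(s,T)$ is non-decreasing in $s$. For $a\ne b$, define
\begin{equation}\label{Vdef}
V_{ab}=\lim_{s\to\infty}V_{ab}(s).
\end{equation}
In the setting of Theorem~\ref{T1}, this depends only on the rates and $\cG$, and we call it $V^\cG_{ab}$. By \eqref{harn} and Lemma~\ref{Ltrap}, for fixed $T\ge1$ and large $N$,
\begin{equation}\label{sand}
P_TF_b(x)\le2P_T(x,U_b^+)\le4P_{t}(x,U_b)\qquad(T+T_0\le t\le e^{c_1N}),
\end{equation}
uniformly for $T$ in bounded intervals. Using Lemma~\ref{Ltrap} in the well $U_a$, we get $c_1\le V_{ab}\le M_0$.

These costs involve only bounded times. To pass to exponentially long times, define for $\eps>0$
\[
v_b(x)=\frac1N\log\int_0^\infty\eps Ne^{-\eps Nt}P_{t+1}F_b(x)\,dt\in[-M_0,0].
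\]
By \eqref{harn}, $v_b$ is $C_1$-Lipschitz. Also $P_te^{Nv_b}\le e^{\eps Nt}e^{Nv_b}$. Consequently $t\mapsto P_tv_b(x)-\eps t$ is non-increasing, and the maximal inequality for supermartingales gives
\begin{equation}\label{smg}
P_x\Big(\sup_{t\le T}v_b(X_t)\ge v_b(x)+y\Big)\le e^{-N(y-\eps T)}.
\end{equation}
Let $\tau_b$ be the hitting time of $U_b$.

\begin{proposition}\label{Plong}
Let $0<\eta<c_1$. For all sufficiently small $\eps$, and then all large $N$, every $x$ satisfies
\[
P_{e^{\eta N/2}}(x,U_b)\ge\tfrac18e^{Nv_b(x)},\qquad P_x(\tau_b\le e^{\eta N})\le e^{N(v_b(x)+C\eta)}.
\]
\end{proposition}

\begin{proof}
The times $t>M_0/\eps$ contribute at most $e^{-M_0N}$ to the integral defining $e^{Nv_b}$. The first bound follows from \eqref{sand} and \eqref{harn}.

For the second bound write $v=v_b$, and call the numbers $\nu_ev$, $e\in\bar L$, the \emph{critical levels}. By Lemma~\ref{Lvis} there is $t_1\ge1$, not depending on $\eps$, such that each $x$ admits $e$ and $t\le t_1$ with $|P_tv(x)-\nu_ev|\le\eta$. If $\eps t_1\le\eta$, then $\nu_ev\le v(x)+2\eta$. By Lemma~\ref{Lconc}(i), we have $v(X_t)\le\nu_ev+2\eta$ except with probability $e^{-\delta N}$, where $\delta>0$ does not depend on $\eps$.

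Let $[y_1,y_2]$ be an interval at distance at least $3\eta$ from every critical level. If $v(x)\in[y_1,y_2]$, then the level $\nu_ev$ just found is at most $y_2+2\eta$, and hence at most $y_1-3\eta$. So $v(X)$ leaves the interval by time $t_1$, except with probability $e^{-\delta N}$. Choose an integer $u$ with $u\delta\ge M_0$. Then $v(X)$ stays in the interval for time $ut_1$ with probability at most $e^{-M_0N}$. We require $\eps ut_1\le\eta$.

Suppose now that $v(X_0)\le y_1$. To reach $y_2$, the process $v(X)$ must start an excursion in $[y_1,\infty)$ that reaches $y_2$. Each excursion starts at a level of at most $y_1+C_1/N$. By \eqref{smg} and the preceding paragraph, it succeeds with probability at most $e^{-M_0N}+e^{C_1}e^{-N(y_2-y_1-\eta)}$. The expected number of excursions before time $e^{\eta N}$ is at most $CNe^{\eta N}$. Hence, if $y_2-y_1\le M_0$,
\begin{equation}\label{cross}
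P_x\Big(\sup_{t\le e^{\eta N}}v(X_t)\ge y_2\Big)\le e^{-N(y_2-y_1-3\eta)}\qquad\text{whenever }v(x)\le y_1 .
\end{equation}

If $\eps T_0<\eta$, Lemma~\ref{Ltrap} gives $v\ge-\eta$ on $U_b$. So we may assume that $v(x)<-\eta$. Remove from $[v(x),-\eta]$ the open $3\eta$-neighbourhoods of the critical levels. At most $|\bar L|+1$ intervals remain. Their total length is at least $-v(x)-\eta-6|\bar L|\eta$, and their mutual distances are at least $6\eta$. To hit $U_b$, the process $v(X)$ must cross them in order, and its jumps are at most $C_1/N$. The strong Markov property and \eqref{cross} give the second bound.
\end{proof}

\begin{lemma}\label{Ltyp}
Given $\eta>0$, there is $s\ge T_0$ such that, for all sufficiently small $\eps$, the sets
\[
S_a=\{x\in U_a:|v_b(x)+V_{ab}|\le8\eta\text{ for all }b\ne a\}
\]
satisfy $\min_{x\in U_a}P_s(x,S_a)\to1$.
\end{lemma}

\begin{proof}
Take $t_1$ from Lemma~\ref{Lvis} with accuracy $\eta/C_1$ and $t_0=0$. Choose $s\ge t_1\vee T_0$ with $|V_{ab}(s)-V_{ab}|\le\eta$ for all $a\ne b$. Apply Lemma~\ref{Lvis} again with $t_0=s$, obtaining $t_2$. For $x\in U_a$, the function $P_tv_b(x)$ is within $\eta$ of $\nu_av_b$ at a time in $[0,s]$ and at a time in $[s,t_2]$. If $\eps t_2\le\eta$, the monotonicity of $P_tv_b(x)-\eps t$ gives $|P_sv_b(x)-\nu_av_b|\le2\eta$.

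Now start from the product law with marginal $\xi_a$, which gives $U_a$ probability tending to one. By the bound on the time derivative in \eqref{harn} and Laplace's method,
\[
Ev_b(X_s)\to\sup_{T\ge1}\{Z_{ab}(s,T)-\eps(T-1)\}.
\]
For small $\eps$ this limit is within $2\eta$ of $-V_{ab}$. Thus $|P_sv_b(x)+V_{ab}|\le6\eta+o(1)$, uniformly over $x\in U_a$. Lemmas~\ref{Lconc}(i) and~\ref{Ltrap} complete the proof.
\end{proof}

\subsection{Convergence to the invariant measure}

We use two classical results and an elementary fact.
\begin{enumerate}[label=(F\arabic*)]
\item Let an irreducible finite chain have its state space divided into $l$ blocks. Let $\mathsf p$ be a positive stochastic matrix indexed by the blocks. Suppose that the probability of moving from any point of block $a$ to block $b\ne a$ is within a factor $K$ of $\mathsf p_{ab}$. Then the stationary masses of the blocks, and the mean hitting times of unions of blocks, are within a factor $K^{C_l}$ of those for $\mathsf p$~\cite[Chapter~6, Lemmas~3.2 and~3.4]{FW}.
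\item Let $\mathsf p$ be an irreducible stochastic matrix of size $l\ge2$, with stationary law $\pi$ and eigenvalues $1,1-\omega_2,\dots,1-\omega_l$. Then $|\Im\omega_j|\le\cot(\pi/l)\Re\omega_j$~\cite{DD}. Give each $W$-graph the product of the entries of $\mathsf p$ along its arrows as weight. Then $\pi_a$ is proportional to the total weight of the $\{a\}$-graphs, and for every $a$,
\[
\mathcal K:=\sum_{b\ne a}\pi_bE_a[\text{hitting time of }b]=\sum_{j=2}^l\frac1{\omega_j}=\frac{\Sigma_2}{\Sigma_1},
\]
where $\Sigma_j$ is the total weight of the $W$-graphs with $|W|=j$; see~\cite{PT}.
\item If a contraction $\mathsf T$ of a complex normed space of dimension at most $l$ has spectral radius at most $1/2$, then $\|\mathsf T^n\|\le C_l(3/4)^n$. Indeed, the Cayley--Hamilton theorem bounds its resolvent on the circle of radius $3/4$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T1}]
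If $|L|=1$, Corollary~\ref{Cloc} gives $\tmix\le e^{o(N)}$ and $\wp_G(U_a)\to1$. Since all rates are bounded, $\tmix\ge c/N$. This proves the theorem in that case.

Let $|L|\ge2$. Deleting an arrow from an $\{a\}$-graph gives a graph with two roots, so $\Lambda(V)\ge c_1$. Let $\mathsf p$ be the stochastic matrix on $L$ with $\mathsf p_{ab}=e^{-NV_{ab}}$ for $a\ne b$. By (F2),
\[
\mathcal K=e^{N\Lambda(V)+O(1)},\qquad\pi_a=e^{-Ns_a(V)+O(1)}.
\]
Also $\mathcal K\ge\Re(1/\omega_j)\ge c/\Re\omega_j$ for each $j$. Since $\omega_j\to0$, this gives $|1-\omega_j|\le1-c/\mathcal K$. By (F3), applied to a power of $\mathsf p$ on functions of mean zero, this chain mixes in $C\mathcal K$ steps. So two independent copies of it meet in mean time at most $C\mathcal K$.

Fix $0<\eta<c_1$. Choose $s$ and $\eps$ as in Lemma~\ref{Ltyp} and Proposition~\ref{Plong}. Put $t_*=e^{\eta N/2}+s$, $\mathsf P=P_{t_*}$ and $S=\bigcup_aS_a$. By Corollary~\ref{Cloc} and Lemmas~\ref{Ltrap} and~\ref{Ltyp}, uniformly in $x$,
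\begin{equation}\label{ret}
\mathsf P(x,S)\to1,\qquad\mathsf P(x,S_a)\to1\quad\text{if }x\in U_a .
\end{equation}
For $x\in S_a$, $b\ne a$ and $1\le n\le N^2$, Proposition~\ref{Plong} gives
\[
\mathsf P(x,S_b)\ge e^{-C\eta N}\mathsf p_{ab},\qquad\mathsf P^n(x,S_b)\le e^{C\eta N}\mathsf p_{ab}.
\]
By \eqref{ret}, a return to $S$ takes more than $N^2$ steps with probability at most $2^{-N^2}$. So the chain $\mathsf P$, observed at its visits to $S$, satisfies (F1) with the matrix $\mathsf p$ and $K=e^{C\eta N}$. In the same way, two independent copies observed at their visits to $S\times S$ satisfy (F1) with $\mathsf p\otimes\mathsf p$.

The first of these chains has stationary law $\wp_G(\cdot|S)$. By \eqref{ret}, $\wp_G(S)\to1$ and $\wp_G(S_a)\le\wp_G(U_a)\le2\wp_G(S_a)$. Hence $\wp_G(U_a)$ is within a factor $e^{C\eta N}$ of $\pi_a$.

By (F1), two independent copies reach $\bigcup_aS_a\times S_a$ in a mean number of at most $e^{C\eta N}\mathcal K$ steps of $\mathsf P$, from any pair of initial points. They can then be coupled in one more step with probability at least $1/2$, by Corollary~\ref{Cloc}. Therefore $\tmix\le Ct_*e^{C\eta N}\mathcal K$.

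Conversely, $\wp_G(S_b)\ge e^{-CN}$. So $\mathsf P^n(x,S_b)\ge\wp_G(S_b)/2$ for all $x$, where $n=\lceil CN(1+\tmix)\rceil$. The mean number of steps needed to hit $S_b$ is thus at most $2n/\wp_G(S_b)$. Observing the chain only on $S$ does not increase this number. By (F1) and the definition of $\mathcal K$, we get $\mathcal K\le e^{C\eta N}(1+\tmix)$. Since $\Lambda(V)>0$, letting $\eta\to0$ proves the theorem.
\end{proof}

\section{Asymptotics of the second largest eigenvalue}\label{sec:eig}

The usual bounds on the mixing time of a non-reversible chain in terms of its eigenvalues lose a factor that depends on the size of the state space. We avoid this loss by restricting to an invariant subspace of dimension $|L|$. In this section, operators act on complex functions with the supremum norm.

\begin{proof}[Proof of Theorem~\ref{T2}]
Applying $P_{\tmix}$ to an eigenfunction gives $e^{-\lambda_2^G\tmix}\le1/2$. So $1/\lambda_2^G\le C\tmix$.

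Let $0<\eps<c_1$ and $T_1=e^{\eps N}$. By Corollary~\ref{Cloc}, uniformly in $x$ and in total variation,
\[
P_{2T_1}(x,\cdot)=\sum_{a\in L}P_{T_1}(x,U_a)\,\mu_a+o(1),
\]
where $\mu_a$ is the law at time $T_1$ from a fixed point of $U_a$. By Lemma~\ref{Ltrap}, changes of size $o(1)$ make $\mu_a$ supported on $U_a$, and make its coefficient equal to $1$ on $U_a$ and to $0$ on the other wells. Thus $\|P_{2T_1}-\Pi_0\|\to0$ for a projection $\Pi_0$ of rank $|L|$ and norm one.

The resolvent of $\Pi_0$ is bounded on the circle $|z-1|=1/2$. So the Riesz projection $\Pi_1$ of $P_{2T_1}$ for this circle satisfies $\|\Pi_1-\Pi_0\|\to0$, and it has rank $|L|$. It follows that
\[
\|P_{2T_1}(I-\Pi_1)\|\to0,\qquad\|(P_{2T_1}-I)\Pi_1\|\to0 .
\]
Hence $|L|$ eigenvalues of $P_{2T_1}$ are $1+o(1)$ and all the others are $o(1)$. This proves the assertion on the number of small eigenvalues.

The projection $\Pi_1$ commutes with the semigroup, fixes the constants, and satisfies $\wp_G\Pi_1=\wp_G$. The functions in its range with $\wp_G$-mean zero form an invariant space of dimension $|L|-1$. On this space, $P_{1/\lambda_2^G}$ is a contraction with spectral radius at most $1/e$. For $t\ge2T_1$ and $\|f\|_\infty\le1$, (F3) gives
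\[
\|P_tf-\wp_Gf\|_\infty\le\|P_t(I-\Pi_1)f\|_\infty+\|P_t(\Pi_1f-\wp_Gf)\|_\infty\le o(1)+Ce^{-ct\lambda_2^G}.
\]
Therefore $\tmix\le C(e^{\eps N}+1/\lambda_2^G)$. Since $\eps$ is arbitrarily small and $\lambda_2^G\le CN$, the limit follows from Theorem~\ref{T1}.
\end{proof}

\section{Convergence to the mean-field constant}\label{sec:mf}

\begin{proof}[Proof of Theorem~\ref{T3}]
Sections~\ref{sec:large} and~\ref{sec:eig} apply when $\kappa(G_n)\to0$, so it remains to identify the costs \eqref{Vdef}. The solution of \eqref{MV} started at $\xi_a$ stays in $K_a$, and all points of $K_a$ communicate at zero cost. By Theorem~\ref{Tlap}(ii), $V_{ab}(s)$ is the infimum of $S_{[0,T]}(\phi|\xi_a)-g_b(\phi_T)$ over $T$ and $\phi$.

A path ending in $K_b$ pays no penalty, so $V_{ab}(s)\le V^\infty_{ab}$. A path ending within $2\rho$ of $K_b$ can be continued to $K_b$ at arbitrarily small cost, because the quasipotential is continuous~\cite{BoSu}. Any other path pays the penalty $M_0$. By the last bound in \eqref{harn} for complete graphs and the large deviation upper bound, $V^\infty_{ab}\le M_0$. Hence $V_{ab}=V^\infty_{ab}$.

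We next check that $\Lambda(V^\infty)=\Lambda$. The constant $\Lambda$ of~\cite{YS} is \eqref{FW} on the index set $\bar L$, with costs $\tilde V$ given by paths that avoid the other orbits. The quasipotential $V^\infty$ on $\bar L$ is obtained from $\tilde V$ by taking shortest paths. This does not change the minima in \eqref{FW}. Indeed, replacing each arrow of a $W$-graph by a shortest path gives a set of arrows that contains a $W$-graph.

By (B), each unstable index $e$ leads at zero cost to some $a\in L$. If $|L|=1$, both minima therefore vanish. Otherwise we can delete $e$ from a $W$-graph as follows. If the path from $a$ enters $e$, redirect the arrow by which it enters to the successor of $e$, or delete that arrow if $e$ is a root. Redirect all other arrows into $e$ to $a$. This creates no cycle and increases neither the cost nor the number of roots. Conversely, the arrow $e\to a$ can be added at no cost. So the minima over $\bar L$ and over $L$ agree.

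Finally, suppose that the uniform convergence fails. Then there are $\delta>0$ and sequences with $\kappa\le1/j$ whose local limits $\cG_j$ satisfy $|\Lambda_{\cG_j}-\Lambda|>\delta$. From the $j$th sequence choose a graph for which $N^{-1}\log\tmix$ is within $\delta/2$ of $\Lambda_{\cG_j}$. The chosen graphs have $\kappa\to0$, which contradicts the first part of the theorem.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. arXiv:2307.10466.
\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985.
\bibitem{BOPR} R. Baldasso, R. I. Oliveira, A. Pereira and G. Reis. Large deviations for marked sparse random graphs with applications to interacting diffusions. arXiv:2204.08789.
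\bibitem{BB} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276, 2019.
\bibitem{BeSc} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, 2001.
\bibitem{BoSu} V. S. Borkar and R. Sundaresan. Asymptotics of the invariant measure in mean field models with jumps. \emph{Stoch. Syst.} 2, 2012.
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.
\bibitem{CHK} V. H. Can, R. van der Hofstad and T. Kumagai. Glauber dynamics for Ising models on random regular graphs: cut-off and metastability. arXiv:1912.07798.
\bibitem{DD} N. Dmitriev and E. Dynkin. On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10, 1946.
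\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.
\bibitem{Fri} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.
\bibitem{GSS} R. Gheissari, A. Sly and Y. Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2505.15783.
\bibitem{Ham} R. S. Hamilton. Four-manifolds with positive curvature operator. \emph{J. Differential Geom.} 24, 1986.
\bibitem{HS} C.-R. Hwang and S.-J. Sheu. Large-time behavior of perturbed diffusion Markov processes with applications to the second eigenvalue problem for Fokker--Planck operators and simulated annealing. \emph{Acta Appl. Math.} 19, 1990.
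\bibitem{Kel} D. Keliger. Markov processes on quasi-random graphs. arXiv:2105.13446.
\bibitem{Leo} C. L\'eonard. Large deviations for long range interacting particle systems with jumps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 1995.
\bibitem{MP} A. P. Molchanov and Ye. S. Pyatnitskiy. Criteria of asymptotic stability of differential and difference inclusions encountered in control theory. \emph{Systems Control Lett.} 13, 1989.
\bibitem{MR} A. Montanari and M. Ren. Free energy of Ising models under a spectral condition. arXiv:2608.06500.
\bibitem{MV} J.-C. Mourrat and D. Valesin. Phase transition of the contact process on random regular graphs. arXiv:1405.0865.
\bibitem{OR} R. I. Oliveira and G. H. Reis. Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations. \emph{J. Stat. Phys.} 176, 2019.
\bibitem{PS} V. Paliy and Y. Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777.
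\bibitem{PT} J. Pitman and W. Tang. Tree formulas, mean first passage times and Kemeny's constant of a Markov chain. \emph{Bernoulli} 24, 2018.
\bibitem{Ram} K. Ramanan. Interacting stochastic processes on sparse random graphs. arXiv:2401.00082.
\bibitem{SV} B. Schapira and D. Valesin. Exponential rate for the contact process extinction time. arXiv:1806.04491.
\bibitem{SK} A. Sridhar and S. Kar. Mean-field approximations for stochastic population processes with heterogeneous interactions. arXiv:2101.09644.
\bibitem{Wen} A. D. Wentzell. On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\eps^2)\}$. \emph{Soviet Math. Dokl.} 13, 1972.
\bibitem{YS} S. Yasodharan and R. Sundaresan. Large time behaviour and the second eigenvalue problem for finite state mean-field interacting particle systems. arXiv preprint, September 2019.
\end{thebibliography}

\end{document}
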